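\documentclass[twocolumn,aps,prd,nofootinbib,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\mev}{~{\rm MeV}}
\newcommand{\Ya}{Y_{\rm acc}}
\newcommand{\sbar}{\bar\sigma}

\begin{document}

\title{Projections for Dark Photon Searches with Stopped Pions at Mu3e}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the reach of the Mu3e spectrometer for dark photons ($A'$) improves by up to two orders of magnitude in $\epsilon^2$ if negative pions, rather than muons, are stopped at its center. In hydrogen, the reactions $\pi^-p\to nA'$ and $\pi^-p\to n\pi^0$, $\pi^0\to\gamma A'$ give about $\epsilon^2$ dark photons per stop. With $2.5\times10^{13}$ stops, or 300 days at a beam intensity already measured at PSI, a search for $A'\to e^+e^-$ reaches $\epsilon^2\simeq(1\text{--}2)\times10^{-8}$ for masses of 20--110~MeV. This surpasses the final phase of the muon program above about 50~MeV, by a factor of 26 at 80~MeV. With $10^{15}$ stops the reach is $(2\text{--}3)\times10^{-9}$. These are statistical projections, derived analytically in a parametrized detector model. A small liquid-hydrogen target is needed, but the tracker is unchanged.
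\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A new force can escape notice because its carrier is heavy or because it is weakly coupled. The standard example of the second kind is the dark photon, a massive vector boson that mixes kinetically with the photon~\cite{Holdom,CaputoEssig}. In this paper we show that the Mu3e detector at the Paul Scherrer Institute (PSI)~\cite{TDR} becomes a much stronger probe of this particle when its muon beam is replaced by negative pions stopped in hydrogen.

Once the kinetic terms are diagonalized, the model is
\begin{equation}
\mathcal L\supset-\tfrac14F'_{\mu\nu}F'^{\mu\nu}
+\tfrac12m^2A'_\mu A'^\mu+\epsilon eA'_\mu J^\mu_{\rm EM},
\end{equation}
where $m\equiv m_{A'}$ and $\epsilon$ is the mixing parameter. We assume that $A'\to e^+e^-$ is the only open decay. For masses of 20--110~MeV, resonance searches exclude $\epsilon^2$ above roughly $10^{-6}$~\cite{NA48,BaBar,A1}. Searches for long-lived particles exclude a band at smaller couplings. The latest FASER band extends up to $\epsilon\simeq3\times10^{-4}$ at its low-mass end~\cite{FASER}. Between the two lies an open window.

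Echenard, Essig and Zhong showed that Mu3e can enter this window through $\mu^+\to e^+\nu_e\bar\nu_\mu A'$~\cite{EEZ}. They found a best reach of $\epsilon^2\sim10^{-7}$ in phase~I and $10^{-8}$ in phase~II, for masses of 10--80~MeV. The phase~I search was later studied with a full detector simulation~\cite{Perrevoort}. Knapen, Langhoff, Opferkuch and Redigolo gained about a factor of two by using angular correlations~\cite{Knapen}, which gives the strongest Mu3e projection that we know of. All of these projections weaken quickly with mass, because the branching ratio falls from $5\times10^{-4}\epsilon^2$ at 20~MeV to $1.5\times10^{-8}\epsilon^2$ at 80~MeV.

Pion capture has no such suppression, and its use as a source of light bosons is not new. SINDRUM~I searched for them in the decays of $\pi^0$ mesons made by stopped pions~\cite{SINDRUM}, and Gninenko turned the result into a dark photon limit~\cite{Gninenko}. The closest work to ours is by Chen, McKeen and Pospelov~\cite{CMP}. They calculated $\pi^-p\to nA'$ and estimated a reach of $\epsilon\sim10^{-3}$ for $10^{10}$ captures in a detector with coarse energy resolution, treating $\pi^0$ decays as a background to be removed. Pion capture has also been advocated as a test of the 17~MeV anomaly~\cite{HPT}.

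Our contribution is to work out such a search in the Mu3e tracker, with both capture channels counted as signal. We obtain the acceptance and mass resolution, estimate the backgrounds at high rate, and give an explicit statistic that attains the quoted limits. We use no simulation. The limits are derived within a stated detector model, whose parameters are estimates.

Section~\ref{sec:search} gives the production rates. Section~\ref{sec:proj} describes the setup, presents the projections and compares them with earlier ones. We conclude in Sec.~\ref{sec:concl}. The appendices contain the derivations and the estimates of the inputs.

\section{The Search for Dark Photons in Pion Capture}
\label{sec:search}

A $\pi^-$ stopped in hydrogen forms an unpolarized atom of mass $W=1077.84\mev$, which decays to $n\pi^0$ or $n\gamma$. The ratio of the two rates is $1.546\pm0.009$~\cite{Spuller}, so the branching fractions are $B_0=0.607$ and $B_\gamma=0.393$. Any of the resulting photons can be replaced by a dark photon. We write the number of dark photons per stop as $\epsilon^2Y$, and neglect the electron mass in the kinematics.

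In $\pi^0\to\gamma A'$ the dark photon is transversely polarized. In the $\pi^0$ frame its energy and momentum are
\begin{equation}
E^*=\frac{M^2+m^2}{2M},\qquad k^*=\frac{M^2-m^2}{2M},
\end{equation}
with $M=134.98\mev$. The rate relative to $\pi^0\to\gamma\gamma$ is $2\epsilon^2(1-m^2/M^2)^3$~\cite{NA48,LHCb}. With $B_{\pi^0\to\gamma\gamma}=0.988$, this gives
\begin{equation}
Y_0=1.20\,\bigl(1-m^2/M^2\bigr)^3 .
\label{eq:Y0}
\end{equation}

In $\pi^-p\to nA'$ the dark photon has the fixed energy
\begin{equation}
E_A=\frac{W^2-m_n^2+m^2}{2W}=129.41\mev+\frac{m^2}{2W}
\end{equation}
and momentum $k_A=(E_A^2-m^2)^{1/2}$. For static nucleons, the tree-level rate of Ref.~\cite{CMP} reduces to
\begin{equation}
\frac{\Gamma_{nA'}}{\Gamma_{n\gamma}}
=\epsilon^2\sqrt{1-r}\left[1+\frac{r}{2(2-r)^2}\right],
\quad r=\frac{m^2}{m_{\pi^\pm}^2}.
\end{equation}
The two terms describe transverse and longitudinal emission. We keep only the first, which is pure phase space, and use the exact momentum:
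\begin{equation}
Y_\gamma=B_\gamma\,\frac{k_A}{129.41\mev}.
\label{eq:Yg}
\end{equation}
This slightly understates the yield. At 60 and 100~MeV it gives $Y_\gamma/B_\gamma=0.90$ and $0.69$, while the full expression of Ref.~\cite{CMP} gives $0.94$ and $0.80$.

The muon yield $Y_\mu$ is parametrized in Ref.~\cite{EEZ}.\footnote{$Y_\mu=(3\times10^{-21})^{-1}\exp\sum_{i=0}^5a_i(m/{\rm GeV})^i$, with $a_0,\dots,a_5=-50.866$, $-360.93$, $13998.59$, $-3.731\times10^5$, $4.442\times10^6$, $-2.015\times10^7$.} The ratio $(Y_0+Y_\gamma)/Y_\mu$ is $3\times10^3$ at 20~MeV and $4\times10^7$ at 80~MeV. Over much of the mass range this outweighs the lower intensity of a pion beam.

The same reactions produce pairs through a virtual photon~\cite{KrollWada}. Dark photon exchange multiplies that amplitude by
\begin{equation}
1+\frac{\epsilon^2m_{ee}^2}{m_{ee}^2-m^2+im\Gamma},
\qquad \Gamma=\frac{\alpha\epsilon^2m}{3}.
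\end{equation}
Squaring and taking the narrow-width limit gives the known relation~\cite{BEST}
\begin{equation}
dN=dN_{\gamma^*}\left[1+\frac{3\pi\epsilon^2}{2\alpha}\,m\,\delta(m_{ee}-m)\right].
\label{eq:SB}
\end{equation}
We have dropped the interference term, which after smearing is about $0.3\%$ of the peak height. Equation~(\ref{eq:SB}) holds at every point of phase space, so it survives any selection. There is only one positron, so the pairing ambiguity of muon decay does not arise.

\section{Projections for a Stopped-Pion Run of Mu3e}
\label{sec:proj}

The Mu3e tracker has four pixel layers in a 1~T field, at radii of 23.3, 29.8, 73.9 and 86.3~mm~\cite{TDR}. We replace the muon target by a liquid-hydrogen cell of radius 15~mm and length 40~mm. Its vacuum jacket lies within the 19~mm radius of the present target, and a degrader sits upstream. We use only tracks with four outgoing hits, which are the ones reconstructed online~\cite{Perrevoort}. We take no credit for the much better resolution of recurling tracks.

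The detector model has three ingredients.
\begin{itemize}
\item Both leptons must have energy above $E_c=22\mev$ and polar angle $|\cos\vartheta|<0.8$.
\item A pair passing these cuts is reconstructed with probability $\eta=0.7$. This is an allowance for tracking, vertexing, edge effects and the loss of events to radiative tails.
\item Each track has independent Gaussian errors. They are $\delta=6\%$ on the momentum $p$, and $\kappa/p$ on each projected angle, with $\kappa=1.2\mev$.
\end{itemize}
Appendix~\ref{app:inputs} estimates $\delta$ and $\kappa$ from the geometry and material, including the new target.

We consider two values of the number of stops $N_\pi$, each collected in 300 days.
\begin{itemize}
\item {\it Run A} has $N_\pi=2.5\times10^{13}$, or $10^6$ stops per second. The MEG Collaboration measured $1.7\times10^6~\pi^-$/s at 70.5~MeV$/c$ in the $\pi$E5 channel~\cite{MEG}, which also serves Mu3e. We estimate that about 60\% of such a beam stops in the cell.
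\item {\it Run B} has $N_\pi=10^{15}$, or $4\times10^7$ stops per second. It needs a dedicated beam, whose feasibility we have not established.
\end{itemize}

\subsection{Resonance Search}

We search for a peak in the mass spectrum of all accepted pairs, without assigning them to a channel. The number of signal events is $S=\epsilon^2N_\pi\Ya$, where
\begin{equation}
\Ya=0.6\,\eta\,\bigl(Y_0P_0+Y_\gamma P_\gamma\bigr).
\label{eq:Yacc}
\end{equation}
The factor 0.6 is a lower bound on the angular acceptance. The probabilities to pass the energy cut are
\begin{align}
P_\gamma&=T\!\left(\frac{E_A-2E_c}{k_A}\right),\label{eq:Pg}\\
P_0&=\left\langle T\!\left(\frac{E^*-2E_c/D}{k^*}\right)\right\rangle_{\!D}.\label{eq:P0}
\end{align}
Here $T(c)=(3c+c^3)/4$ for $c\le1$ and $T(c)=1$ otherwise, and $D$ is uniform on $[0.814,1.229]$. The mean square mass resolution of the accepted events is at most
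\begin{equation}
\sbar^2=3\kappa^2+\tfrac12\delta^2m^2 .
\label{eq:sigma}
\end{equation}
Equations~(\ref{eq:Yacc})--(\ref{eq:sigma}) are derived in Appendix~\ref{app:acc}.

There are three classes of background.
\begin{itemize}
\item {\it Irreducible pairs} come from $\pi^0\to\gamma e^+e^-$ and $\pi^-p\to ne^+e^-$. By Eq.~(\ref{eq:SB}), their number per unit mass is $2\alpha N_\pi\Ya/(3\pi m)$.
\item {\it Photon conversions} in the target and first layer have small masses. We estimate that their tail is at most a fraction $(4\mev/m)^2$ of the irreducible background.
\item {\it Accidental pairs} combine leptons from different beam particles in one cyclotron bunch. We estimate that they are at most 26\% of the irreducible background in run~B, and below 1\% in run~A.
\end{itemize}
The last two estimates are given in Appendix~\ref{app:bkg}. To cover them we take the total background density in both runs to be
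\begin{equation}
b=\rho\,\frac{2\alpha}{3\pi m}\,N_\pi\Ya,\qquad\rho=1.3 .
\label{eq:b}
\end{equation}
About $10^{-3}$ pairs per stop are accepted above 10~MeV. They would have to be recorded by a two-track online selection.

\begin{table*}[t]
\caption{Inputs to Eq.~(\ref{eq:limit}) and expected 95\% CL limits on $\epsilon^2$, in units of $10^{-9}$. All limits assume a known background shape. Letting the shape float weakens them by a factor of 1.8. The muon columns are the optimistic reference defined in Sec.~\ref{sec:compare}. Losses from the finite decay length are not included (see Sec.~\ref{sec:life}).}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{c|cccccc|cc|ccc}
$m$ [MeV]&$Y_0$&$P_0$&$Y_\gamma$&$P_\gamma$&$\Ya$&$\sbar$ [MeV]&Run A&Run B&$Y_\mu$&$\mu$, phase I&$\mu$, phase II\\
\hline
20 &1.12 &0.30&0.389&0.58&0.237&2.2&19&3.0&$5.2\times10^{-4}$&17&3.6\\
30 &1.03 &0.34&0.383&0.59&0.241&2.4&16&2.6&$1.5\times10^{-4}$&25&5.4\\
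40 &0.911&0.39&0.376&0.61&0.246&2.7&15&2.3&$3.6\times10^{-5}$&45&9.5\\
50 &0.771&0.47&0.366&0.63&0.251&3.0&14&2.1&$7.3\times10^{-6}$&89&19\\
60 &0.620&0.60&0.354&0.66&0.255&3.3&13&2.0&$1.3\times10^{-6}$&190&41\\
70 &0.469&0.80&0.339&0.71&0.258&3.6&12&2.0&$1.9\times10^{-7}$&470&99\\
80 &0.328&0.97&0.320&0.78&0.238&4.0&13&2.0&$1.5\times10^{-8}$&1500&330\\
90 &0.206&1   &0.298&0.87&0.195&4.3&14&2.2&--&--&--\\
100&0.110&1   &0.271&1   &0.160&4.7&15&2.4&--&--&--\\
110&0.045&1   &0.238&1   &0.119&5.1&17&2.7&--&--&--\\
\end{tabular}
\end{ruledtabular}
\end{table*}

Appendix~\ref{app:stat} constructs a weighted event count whose expected one-sided 95\% confidence level (CL) limit is at least as strong as
\begin{equation}
\epsilon^2_{95}=1.645\left[\frac{4\alpha}{3\sqrt\pi}\,
\frac{\rho}{\xi}\,\frac{\sbar}{m}\,\frac{1}{N_\pi\Ya}\right]^{1/2}.
\label{eq:limit}
\end{equation}
If the background shape is known, then $\xi=1$. This is the statistical convention of Ref.~\cite{Knapen}. If the background may differ from its prediction by an arbitrary cubic polynomial within $\pm5\sbar$ of the peak, then $\xi=0.30$.

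Table~\ref{tab} evaluates Eq.~(\ref{eq:limit}) and contains our main result. For $20\mev\le m\le110\mev$ and $\xi=1$,
\begin{equation}
\epsilon^2_{95}=
\begin{cases}
(1.2\text{--}1.9)\times10^{-8}&\text{run A},\\
(2.0\text{--}3.0)\times10^{-9}&\text{run B}.
\end{cases}
\end{equation}
The reach is nearly flat because the energy cut becomes more efficient as the yield falls. The $\pi^0$ channel supplies about 60\% of the signal up to 80~MeV.

The main experimental difficulty is the small size of the peak. At the limit for 60~MeV, its height is $6\times10^{-5}$ of the continuum in run~A and $10^{-5}$ in run~B. Broad errors in the predicted spectrum are removed by letting the shape float (Appendix~\ref{app:stat}). Instrumental structure as narrow as the resolution is not, and we assume that it can be kept below these levels. Runs at different magnetic fields would help to test this, since they move acceptance features but not a resonance.

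\subsection{Comparison With Other Searches}
\label{sec:compare}

To compare with the muon program mass by mass, we build a reference that deliberately favors it. We apply Eq.~(\ref{eq:limit}) with $\rho=\xi=1$ to $2.5\times10^{15}$ muons (phase~I) and $5.5\times10^{16}$ muons (phase~II). At every mass we use the best efficiency and the best resolution quoted in Ref.~\cite{EEZ}, so that $\Ya=0.41\,Y_\mu$ and $\sbar=0.2\mev$.

This reference omits the wrong-pairing background entirely, whereas the angular analysis of Ref.~\cite{Knapen} only suppresses it. It is a stand-in for the published curves rather than a strict bound. Its best value is $3.6\times10^{-9}$, which is stronger than the $10^{-8}$ of Ref.~\cite{EEZ} even after the factor of two from Ref.~\cite{Knapen}.

Run~A uses the same tracker, beam channel and running time as phase~I. It improves on the phase~I reference by factors of 3, 15 and 120 at 40, 60 and 80~MeV. It also overtakes the phase~II reference near 50~MeV, and is better by factors of 3, 8 and 26 at 60, 70 and 80~MeV. Run~B matches the phase~II reference at 20~MeV and is better by factors of 4, 20 and 160 at 40, 60 and 80~MeV. Both runs extend the mass range to 110~MeV.

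The gain at high mass depends little on our inputs, since they all enter under a square root. For run~A to lose its advantage over phase~II at 80~MeV, the combination $\rho\sbar/(\xi N_\pi\Ya)$ would have to be more than 600 times larger than we have assumed.

LHCb has a proposed search in $D^{*0}\to D^0A'$~\cite{LHCb}. That study assumes $5.4\times10^{12}$ radiative decays in 15~fb$^{-1}$, a usable $D^0$ fraction of 18.5\%, and a mass resolution of 2--5~MeV. With perfect electron efficiency and 2~MeV resolution, Eq.~(\ref{eq:limit}) gives $2\times10^{-8}$ for a resonance search in that sample at 60~MeV. Run~A is somewhat stronger, and run~B is ten times stronger.

We do not surpass the displaced-vertex projection of Ref.~\cite{LHCb}, which reaches smaller couplings in the minimal model. A resonance search, however, does not rely on a long lifetime. If other decay modes shorten it, our limits still apply to $\epsilon^2B(A'\to e^+e^-)$, provided the width stays below $\sbar$.

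\subsection{Finite Decay Length}
\label{sec:life}

A dark photon of momentum $k$ travels a mean distance
\begin{equation}
\ell=\frac{k}{m\Gamma}=0.81~{\rm mm}\;\frac km\,\frac{10^{-8}}{\epsilon^2}\,\frac{10\mev}{m}.
\end{equation}
Our selection needs only a two-track vertex inside the first layer, say at a radius below 20~mm.

Consider stops spread uniformly through a cylinder of radius $R=15$~mm, with source density $s$. The outward flux of dark photons at the side wall is at most the half-space value $s\ell/4$. The fraction that crosses this wall is therefore at most $\ell/2R$, and the fraction lost is at most
\begin{equation}
\frac{\ell}{2R}\,e^{-5\,{\rm mm}/\ell}.
\end{equation}
At the run~B limit and with $k=k_A$, this is 16\%, 5\% and 2\% at 20, 30 and 40~MeV. It is negligible at higher masses and throughout run~A. The stopping point is not measured, so we do not use the displacement to reject background.

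\section{Conclusions}
\label{sec:concl}

The dark photon reach of Mu3e is limited by how rarely a muon radiates a heavy vector. Pion capture in hydrogen removes this limit, and produces leptons in a momentum range that the tracker can measure. At a pion intensity already obtained at PSI, we project a sensitivity of $\epsilon^2\simeq(1\text{--}2)\times10^{-8}$ for masses of 20--110~MeV. Above about 50~MeV this exceeds the projected reach of the full muon program. A sample of $10^{15}$ stops would reach $(2\text{--}3)\times10^{-9}$.

Unlike the muon search, this one cannot run parasitically. It needs a hydrogen target, a pion tune and its own beam time, and we claim no improvement below 20~MeV. Three issues require a full simulation or test data: the transport of the pions into the solenoid, the occupancy from pions absorbed outside the hydrogen, and the smoothness of the reconstructed spectrum.

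\appendix

\section{Acceptance and mass resolution}
\label{app:acc}

{\it Angular acceptance.} The atom is unpolarized and at rest. For fixed lepton energies and opening angle $\theta$, the event therefore has a uniformly random orientation. Each lepton fails $|\cos\vartheta|<0.8$ with probability 0.2, so both pass with probability at least 0.6. We take the acceptance to be exactly 0.6. This can be arranged by randomly discarding events as a function of $\theta$, and it leaves the energy distributions unchanged.

{\it Energy cut.} A dark photon of energy $E$ and momentum $k$ gives leptons of energy $E_\pm=(E\pm kc)/2$, where $c$ is the cosine of the helicity angle. For transverse polarization $c$ has the density $\frac38(1+c^2)$, so $|c|<c_1$ with probability $T(c_1)$. Both leptons exceed $E_c$ if $|c|<(E-2E_c)/k$. This gives Eq.~(\ref{eq:Pg}).

The $\pi^0$ has $\gamma_0=1.0214$ and $\gamma_0\beta_0=0.2078$. A lepton with energy $e$ in the $\pi^0$ frame has laboratory energy $De$, where $D=\gamma_0(1+\beta_0\cos\psi)$ and $\psi$ is its angle to the boost. The $\pi^0$ has no spin, so $\cos\psi$ is uniform and independent of $e$. The laboratory energy of the pair always exceeds $54\mev>2E_c$, so the two leptons cannot both fail. Hence
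\begin{equation}
P_0=1-2\,{\rm Prob}(e<E_c/D).
\end{equation}
At fixed $D$ the probability on the right is $[1-T(c_1)]/2$, with $c_1=(E^*-2E_c/D)/k^*$. This gives Eq.~(\ref{eq:P0}).

{\it Resolution.} From $m^2=4E_+E_-\sin^2(\theta/2)$, linear error propagation gives
\begin{equation}
\sigma^2=\frac{\delta^2m^2}{2}
+\frac{m^2}{4}\cot^2\frac\theta2\left(\frac{\kappa^2}{E_+^2}+\frac{\kappa^2}{E_-^2}\right).
\end{equation}
In the laboratory frame, let $\beta=k/E$ and $y=(E_+-E_-)/E=\beta c$. Then $m^2\cot^2(\theta/2)=E^2(\beta^2-y^2)$, and
\begin{equation}
\sigma^2=\frac{\delta^2m^2}{2}+2\kappa^2h,\qquad
h=\frac{\beta^2-y^2}{1-y^2}\,g(y),
\end{equation}
where $g(y)=(1+y^2)/(1-y^2)$. Since $\beta\le1$, we have $h\le\beta^2g$.

Accepted events satisfy $|y|<y_1=\min(\beta,1-2E_c/E)$. For $m\le110\mev$ we have $E<135.1\mev$, so $y_1<0.675$. At fixed $E$, the distribution of $y$ is a mixture of the transverse weight $\beta^2+y^2$ and the longitudinal weight $\beta^2-y^2$. Both can occur because of the $\pi^0$ boost.

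For the transverse weight, with integrals over $0<y<y_1$,
\begin{equation}
\langle h\rangle\le\frac{\int(\beta^2+y^2)\,g}{\int(1+y^2/\beta^2)}
\le\frac{\int(1+y^2)\,g}{\int(1+y^2)}\equiv H(y_1).
\end{equation}
The longitudinal weight obeys the same bound, because its ratio to $1+y^2$ decreases with $y$ while $g$ increases. The integrals give
\begin{equation}
H(y)=\frac{4\,{\rm artanh}\,y-3y-y^3/3}{y+y^3/3}.
\end{equation}
As a running average of $g$, this function increases, and $H(0.675)=1.48$. Thus $\langle h\rangle<3/2$, which proves Eq.~(\ref{eq:sigma}).

\section{Derivation of the limit}
\label{app:stat}

Let $u=(m_{ee}-m)/\sbar$, and let $\phi(u)$ be the unit Gaussian. We use the statistic $t=\sum_iw(u_i)$, summed over events, minus its predicted background value. The two weights we need are
\begin{align}
w_0(u)&=\phi(u),\\
w_1(u)&=\phi(u)-0.21+0.0132\,u^2,
\end{align}
both restricted to $|u|<5$. We neglect Gaussian tails outside this window.

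The weight $w_1$ is even and satisfies
\begin{align}
\textstyle\int w_1\,du&=1-2.1+1.1=0,\\
\textstyle\int u^2w_1\,du&=1-17.5+16.5=0 .
\end{align}
Adding any cubic polynomial to the background therefore leaves the mean of $t$ unchanged.

The event counts are very large, so $t$ is Gaussian with variance $b\sbar I_j$, where $I_j=\int w_j^2\,du$. The slope of $b$ drops out by symmetry. We neglect its curvature, which changes the limit by less than 1\% for $w_0$ and by up to about 5\% for $w_1$. By the orthogonality above, $I_1=\int w_1\phi\,du$, and so
\begin{equation}
I_0=\frac1{2\sqrt\pi},\qquad I_1=I_0-0.21+0.0132=0.0853 .
\end{equation}

A signal event with resolution $\sigma^2=v\sbar^2$ contributes to $t$, on average,
\begin{align}
R_0(v)&=[2\pi(1+v)]^{-1/2},\\
R_1(v)&=R_0(v)-0.21+0.0132\,v .
\end{align}
Both functions are convex, and both decrease on $0\le v\le1$. Since $\langle v\rangle\le1$, Jensen's inequality gives
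\begin{equation}
\langle R_j(v)\rangle\ge R_j(\langle v\rangle)\ge R_j(1)=I_j .
\end{equation}
The expected significance of $S$ signal events therefore obeys
\begin{equation}
Z^2\ge\frac{S^2I_j}{b\sbar}=\frac{\xi S^2}{2\sqrt\pi\,b\sbar},
\qquad\xi=\frac{I_j}{I_0},
\end{equation}
with $\xi=1$ for $w_0$ and $\xi=0.30$ for $w_1$. Setting the right-hand side to $1.645^2$ and inserting Eq.~(\ref{eq:b}) gives Eq.~(\ref{eq:limit}).

A smooth error $\Delta b$ in the predicted background first biases the $w_1$ statistic through its fourth derivative. Since $\int u^4w_1\,du=35.1$, the bias is $1.46\,\sbar^5\Delta b''''$. It is smaller than the statistical error if
\begin{equation}
\frac{\sbar^4|\Delta b''''|}{b}<\frac{0.20}{\sqrt{b\sbar}} .
\end{equation}
At 60~MeV the right-hand side is $8\times10^{-6}$ in run~A and $1.2\times10^{-6}$ in run~B. For example, an error proportional to $\cos(m_{ee}/30\mev)$, with any phase, is tolerable up to 5\% of the background in run~A and 0.8\% in run~B.

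\section{Estimates of reducible backgrounds}
\label{app:bkg}

{\it Photon conversions.} These matter only at low mass, where $\beta\simeq1$. The probability of internal conversion per photon is then
\begin{equation}
\frac{dP_{\rm int}}{dm\,dy}=\frac{\alpha}{4\pi m}(1+y^2).
\end{equation}
Material with $n$ atoms per unit area has a thickness in radiation lengths of $x\simeq4\alpha^3Z^2nL/m_e^2$, with $L\simeq4.5$. We take $x=0.006$ (Appendix~\ref{app:inputs}).

A converted pair can acquire a large mass in two ways. The first is at production. The equivalent-photon flux of the atom is $(4Z^2\alpha L'/\pi)\,dm/m$, with $L'\simeq\ln(2E/m)<L$. The two-photon cross section is $d\sigma/dy=2\pi\alpha^2g/m^2$. Their product gives $dP/dm\,dy\lesssim2xm_e^2g/m^3$.

The second is a later Coulomb scatter. A transverse kick larger than $q$ has probability $\chi^2/q^2$, where $\chi^2=\pi xm_e^2/(\alpha L)=0.15\mev^2$. A kick to the lepton of energy $E_\pm$ gives $m^2=q^2E_\mp/E_\pm$, so the mass exceeds $m$ with probability $2g\chi^2/m^2$. The conversion probability per unit $y$ is at most $x/2$, which gives $dP/dm\,dy\lesssim2x\chi^2g/m^3$.

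Adding the two and using $|y|<0.675$,
\begin{equation}
\frac{dP_{\rm conv}}{dP_{\rm int}}\lesssim
\frac{8\pi x\,(m_e^2+\chi^2)}{\alpha m^2(1-y^2)}<\left(\frac{4\mev}{m}\right)^2 .
\end{equation}
The multiple-scattering core of the conversion peak extends to about 10~MeV. It touches the window of Appendix~\ref{app:stat} for $m\simeq20\mev$, where it must be included in the predicted spectrum.

{\it Accidental pairs.} The PSI bunches are 20~ns apart, so run~B has $\mu=0.8$ stops per bunch. We assume no timing separation within a bunch. The number of accidental pairs per stop is
\begin{equation}
n_{\rm acc}=\mu\,p_+p_-\,(0.8)^2\eta\,P_v .
\end{equation}

The positron yield per stop is $p_+\simeq0.018$, of which $0.010$ comes from internal conversion and $1.6\times\frac79x$ from external conversion. For electrons we allow $p_-=0.05$. This leaves room for the decays of stopped muons and for beam electrons, each of which scatters from the hydrogen into the acceptance with probability about $2\times10^{-5}$.

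The factor $P_v$ is the probability that two unrelated tracks pass within 1.5~mm of each other. For a source of rms size at least 7~mm, their signed distance has an rms of at least 10~mm, so $P_v\simeq0.12$. Together these give $n_{\rm acc}=3.9\times10^{-5}$.

For independent isotropic directions, $m_{ee}^2$ is uniform between 0 and $4E_+E_-$. The normalized mass density is then at most $(2/m)\,{\rm Prob}(4E_+E_->m^2)$. The mean lepton energy is about 43~MeV, so Markov's inequality bounds this probability by $(86\mev/m)^2$. Neglecting the effect of the cuts on this shape, the ratio to the irreducible background is at most
\begin{equation}
\frac{3\pi\,n_{\rm acc}}{\alpha\Ya}\,
\min\!\left[1,\left(\frac{86\mev}{m}\right)^2\right].
\end{equation}
This is no larger than 0.26 for the masses in Table~\ref{tab}. In run~A it is 40 times smaller.

\section{Estimates of the beam and detector inputs}
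\label{app:inputs}

{\it Stopping rate.} A 70.5~MeV$/c$ pion has a range of about 95~mm in liquid hydrogen, scaling as $p^{3.5}$. The full $\pi$E5 momentum acceptance is 10\% FWHM~\cite{piE5}, which gives an rms range spread of 14~mm. The 40~mm cell contains about 83\% of this distribution. The MEG beam spot has an rms of 8~mm~\cite{MEG}. Adding 5~mm in quadrature for scattering leaves 72\% within a radius of 15~mm. The product is 0.6.

{\it Geometry.} Our cuts imply $p_T>13.2\mev$. A track from the axis then reaches a radius of at least 88~mm, beyond the last layer. For $|z|<20$~mm it also stays within the layer half-lengths, which are 62~mm for the inner pair and 176 and 186~mm for the outer pair~\cite{TDR}. Losses for vertices off the axis are assigned to $\eta$.

{\it Momentum resolution.} Between the inner and outer pairs of layers, the field gives a transverse kick of 16.1~MeV. Each pixel layer is 0.115\% of a radiation length thick, and the timing fibers are about 0.2\%~\cite{TDR}. The mean inclination factor is 1.16. Layers 2 and 3 and the fibers then total 0.5\%, and the Highland formula~\cite{PDG} gives a scattering kick of 0.77~MeV. This contributes 4.8\% to $\delta$.

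The 80~$\mu$m pixels measure the inner and outer directions to 5.0 and 2.6~mrad, which contributes 2.4\% at $p=70\mev$. The total is 5.4\%, and we use $\delta=6\%$.

{\it Angular resolution.} The material up to and including the first layer consists of hydrogen (0.17\%), a 0.15~mm polyimide wall (0.05\%), insulation (0.02\%), a 0.4~mm beryllium jacket (0.11\%) and the layer itself. With the inclination factor this is 0.54\%, which we round up to $x=0.6\%$. Scattering then contributes 0.85~MeV to $\kappa$.

Three smaller terms remain. The pixel size contributes 0.35~MeV at $p=70\mev$. Extrapolating 26.5~mm back to the vertex with a 6\% curvature error contributes 0.48~MeV. A vertex error of 1.5~mm along the track contributes 0.45~MeV. The last two act only in the bending plane, and we apply them to both planes as an allowance for correlations. The sum in quadrature is 1.13~MeV, and we use $\kappa=1.2\mev$.

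\end{document}
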